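\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\title{On-line Ramsey numbers for a positive proportion of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof.}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\maketitle

\begin{abstract}
The on-line Ramsey number $\tilde{r}(G)$ is the number of edges that Builder needs to force a monochromatic copy of $G$ when Painter colours each edge red or blue as soon as it is drawn. R\"odl conjectured that $\tilde{r}(K_t) = o(\binom{r(t)}{2})$, and Conlon proved that
\[\tilde{r}(K_t) \leq 1.001^{-t} \binom{r(t)}{2}\]
for infinitely many $t$. We show that this inequality holds for a set of $t$ with lower density at least $0.35$. We also show that $\tilde{r}(K_t) \leq \binom{r(t)}{2}^{10/11+o(1)}$ for infinitely many $t$ and that Builder saves at least $r(t)^{1.02}$ edges for every large $t$. The conjecture itself remains open, but we prove its bipartite analogue: the on-line Ramsey number of $K_{t,t}$ is $O(2^t t^{3/2} \log^{1/2} t)$, which is of smaller order than its size Ramsey number.
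\end{abstract}

\section{Introduction}

The Ramsey number $r(k,l)$ is the least $n$ for which every red/blue colouring of the edges of $K_n$ contains a red $K_k$ or a blue $K_l$. We abbreviate $r(t,t)$ to $r(t)$. The size Ramsey number $\hat{r}(G)$ of Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS78} is the least number of edges in a graph all of whose red/blue colourings contain a monochromatic $G$. For cliques nothing beats a complete graph: by an observation of Chv\'atal (see \cite{EFRS78}), $\hat{r}(t) := \hat{r}(K_t) = \binom{r(t)}{2}$.

Beck \cite{B93} and Kurek and Ruci\'nski \cite{KR05} considered what happens when the graph may be chosen adaptively. In each round of their game, Builder draws an edge and Painter immediately colours it. The on-line Ramsey number $\tilde{r}(G)$ is the least number of rounds in which Builder can be sure of obtaining a monochromatic $G$. We write $\tilde{r}(t)$ for $\tilde{r}(K_t)$.

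Clearly $\tilde{r}(t) \leq \hat{r}(t)$, and a conjecture of R\"odl (see \cite{KR05}) asserts that $\tilde{r}(t) = o(\hat{r}(t))$. The strongest result in this direction is due to Conlon \cite{C09}, who proved that $\tilde{r}(t) \leq 1.001^{-t} \hat{r}(t)$ for infinitely many $t$. The best lower bound, $\tilde{r}(t) = \Omega(2^{(2-\sqrt{2})t})$, is due to Conlon, Fox, Grinshpun and He \cite{CFGH19}. The upper bound on $r(t)$ has recently been improved exponentially \cite{CGMS26, GNNW24, CFW26}, but it is still far too large to be compared usefully with the lower bound.

Our main result is that Conlon's inequality holds for more than a third of all integers.

\begin{theorem} \label{IntroMain}
For all sufficiently large $T$, at least $0.35\,T$ of the positive integers $t \leq T$ satisfy
\[\tilde{r}(t) \leq 1.001^{-t} \binom{r(t)}{2}.\]
\end{theorem}

Conlon's strategy succeeds whenever $r(t)$ is exponentially larger than $r(0.99t)$. Together with the monotonicity of $r(t)$, this can be made to give a positive density, but only a very small one, because all the growth of $r(t)$ might take place in a few abrupt jumps. We show that growth cannot be concentrated in this way without cost: if the inequality fails at $t$, then $\log_2 r$ has average slope at most about $11/8$ on every long interval ending at $t$.

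For infinitely many $t$ we can also save much more.

\begin{theorem} \label{IntroPower}
As $t \rightarrow \infty$,
\[\tilde{r}(t) \leq (1+o(1))\, \hat{r}(\lceil 10t/11 \rceil).\]
Consequently, there is an infinite sequence of $t$ along which $\tilde{r}(t) \leq \hat{r}(t)^{10/11+o(1)}$. In particular, $\tilde{r}(t) \leq 1.06^{-t} \hat{r}(t)$ for infinitely many $t$.
\end{theorem}

Much less is known if one insists on a comparison of $\tilde{r}(t)$ with $\hat{r}(t)$ that holds for every $t$. The best we are aware of is due to Gonzalez, He and Zheng \cite{GHZ19}, who showed that Builder can save $\Omega(t \cdot r(t))$ edges, even when confined to $r(t)$ vertices. In the unrestricted game, we replace the factor $t$ by an exponential.

\begin{theorem} \label{IntroAll}
For all sufficiently large $t$,
\[\tilde{r}(t) \leq \binom{r(t)}{2} - 2^{t/25}\, r(t) \leq \binom{r(t)}{2} - r(t)^{1.02}.\]
\end{theorem}

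These results fall short of R\"odl's conjecture. For complete bipartite graphs, however, we can prove the corresponding statement in full. Erd\H{o}s and Rousseau \cite{ER93} showed that $\hat{r}(K_{t,t}) > \frac{1}{60} t^2 2^t$, while Conlon \cite{C09} showed that $\tilde{r}(K_{t,t}) = O(2^t t^{5/2} \log^{1/2} t)$. We gain a factor of $t$, which is enough to separate the two quantities.

\begin{theorem} \label{IntroBip}
There is a constant $C$ such that, for all $t \geq 2$,
\[\tilde{r}(K_{t,t}) \leq C\, 2^t t^{3/2} \log^{1/2} t.\]
In particular, $\tilde{r}(K_{t,t}) = o(\hat{r}(K_{t,t}))$.
\end{theorem}

Logarithms are to the base $2$ unless otherwise indicated. The numerical constants have been chosen so that they are easy to check, and they are not the best that the method gives.

\section{Complete graphs}

We use the classical bounds of Erd\H{o}s \cite{E47} and of Erd\H{o}s and Szekeres \cite{ES35},
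\begin{equation} \label{classical}
r(t) > 2^{t/2} \quad (t \geq 3), \qquad r(x,y) \leq \binom{x+y}{x}, \qquad r(t) \leq 4^t.
\end{equation}
We also use the estimate
\begin{equation} \label{binom}
\binom{x+y}{x} \leq \theta^{-x} (1-\theta)^{-y} \qquad (0 < \theta < 1),
\end{equation}
which follows from the binomial theorem. When $\theta = x/(x+y)$, the right-hand side is at most $(x+y+1)\binom{x+y}{x}$. Taking $\theta = 1/11$ gives
\begin{equation} \label{tenth}
\binom{s+k}{k} \leq 11^{s/10} (1.1)^s \leq 2^{0.49 s} \qquad \mbox{whenever } k \leq s/10.
\end{equation}

The outline of our strategy is Conlon's \cite{C09}. Builder runs the Erd\H{o}s--Szekeres neighbourhood process for a while and then draws a complete graph on the surviving vertices. We steer the process by a weight function. This makes it more efficient, and it lets one lemma bound both $\tilde{r}(t)$ and the rate of growth of $r(t)$.

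\begin{lemma} \label{Strategy}
Let $1 \leq k \leq s \leq t$ be integers and let $1/2 \leq p < 1$. Put
\[R = \max\left\{r(s), \binom{s+k}{k}\right\} \quad \mbox{and} \quad n = 2R\, p^{-(t-k)} (1-p)^{-(t-s)}.\]
Then $r(t) \leq n$ and $\tilde{r}(t) \leq 2tn + \binom{r(s)}{2}$.
\end{lemma}

\begin{proof}
Define
\[w(x,y) = R\, p^{k-x} (1-p)^{s-y} + R\, p^{k-y} (1-p)^{s-x}.\]
This function is symmetric and increasing in each variable. It satisfies $w(t,t) = n$ and $w(x,y) = w(x-1,y) + w(x,y-1)$, so
\begin{equation} \label{super}
\lfloor w(x,y) \rfloor \geq \lfloor w(x-1,y) \rfloor + \lfloor w(x,y-1) \rfloor.
\end{equation}
For $1 \leq i \leq k$, the ratio of $\binom{s+i}{i}$ to $\binom{s+i-1}{i-1}$ is $(s+i)/i \geq 2 \geq 1/p$. Therefore
\[w(x,s) \geq R\, p^{k-x} \geq \binom{s+x}{x} \quad \mbox{for } 0 \leq x \leq k,\]
while $w(x,s) \geq R \geq r(s)$ for $x \geq k$. It follows that $w(x,s) \geq r(x,s)$ for $1 \leq x \leq s$. It also follows that $w(x,y) \geq w(0,s) \geq 1$ whenever $x, y \geq 0$ and $\max\{x,y\} \geq s$.

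Say that the game is in state $(x,y)$ if Builder has a set $V$ of $\lfloor w(x,y) \rfloor$ vertices with no edges yet drawn inside it, a red clique of order $t-x$ joined to all of $V$ in red, and a blue clique of order $t-y$ joined to all of $V$ in blue. Builder starts in state $(t,t)$ with $\lfloor n \rfloor$ isolated vertices.

As long as $\max\{x,y\} > s$ and $\min\{x,y\} > 0$, Builder picks $v \in V$ and joins it to the rest of $V$. By (\ref{super}), $v$ has at least $\lfloor w(x-1,y) \rfloor$ red neighbours in $V$ or at least $\lfloor w(x,y-1) \rfloor$ blue neighbours in $V$. Builder adds $v$ to the clique of the corresponding colour and replaces $V$ by that many of these neighbours. The new state is $(x-1,y)$ or $(x,y-1)$.

This process ends after at most $2t$ steps, each of which uses fewer than $n$ edges. If it ends with $\min\{x,y\} = 0$, Builder has won. Otherwise, by symmetry, we may assume that $y = s$ and $1 \leq x \leq s$. Then $|V| \geq r(x,s)$, and Builder draws a complete graph on $r(x,s) \leq r(s)$ vertices of $V$. It contains a red $K_x$ or a blue $K_s$, and either extends to a monochromatic $K_t$.

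This proves the bound on $\tilde{r}(t)$. The strategy uses only $\lfloor n \rfloor$ vertices, so playing it against a fixed colouring of $K_{\lfloor n \rfloor}$ shows that $r(t) \leq n$.
\end{proof}

For $1 \leq k \leq t/2$, apply the lemma with $s = t-k$ and $p = s/t$. By the remark after (\ref{binom}), $n \leq 2(t+1) \binom{t}{k} R$, where $R = \max\{r(t-k), \binom{t}{k}\}$. Hence
\begin{equation} \label{key}
\tilde{r}(t) \leq \binom{r(t-k)}{2} + 4t(t+1) \binom{t}{k} R \leq 9t^2 \max\left\{r(t-k), \binom{t}{k}\right\}^2.
\end{equation}
From now on, write $f(t) = \log r(t)$. This function is nondecreasing, and $t/2 \leq f(t) \leq 2t$ for $t \geq 3$.

\medskip\noindent{\bf Proof of Theorem \ref{IntroPower}.}\hspace{1mm}
Take $k = \lfloor t/11 \rfloor$ and $s = t - k = \lceil 10t/11 \rceil$. Then $k \leq s/10$, so (\ref{classical}) and (\ref{tenth}) give $\binom{t}{k} \leq 2^{-0.01s} r(s)$. The first inequality in (\ref{key}) now gives $\tilde{r}(t) \leq (1+o(1)) \binom{r(s)}{2}$.

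Let $c = \limsup f(t)/t$, which lies in $[1/2, 2]$, and choose a sequence of $t$ along which $f(t)/t \rightarrow c$. Along this sequence,
\[f(s) \leq (c + o(1))s = (10/11 + o(1)) f(t),\]
so $\tilde{r}(t) \leq \hat{r}(t)^{10/11 + o(1)}$. The last assertion follows because $\hat{r}(t) \geq 2^{t-2}$ and $2^{1/11} > 1.06$.
\hfill$\Box$\medskip

We turn to the main theorem. Call $t$ \emph{good} if $\tilde{r}(t) \leq 1.001^{-t} \binom{r(t)}{2}$ and \emph{bad} otherwise. Fix $\epsilon = 0.00075$, which is larger than $\frac{1}{2} \log 1.001$. The next lemma says that $f$ is almost constant just before a bad integer and has bounded average slope before that.

\begin{lemma} \label{Bad}
There is a constant $t_0 \geq 10$ such that the following hold for every bad $t \geq t_0$ and every integer $u$ with $10 \leq u \leq t$.
\begin{enumerate}
\item[(a)] If $t \leq 1.1u$, then $f(t) - f(u) \leq \epsilon t$.
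\item[(b)] In all cases, $f(t) - f(u) \leq \frac{11}{8}(t-u) + \epsilon t + O(\log t)$, where the implied constant is absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $t$ is bad, $\tilde{r}(t) > 1.001^{-t} r(t)^2/4$. Comparing this with (\ref{key}), we find that, for $t$ large and all $1 \leq i \leq t/2$,
\begin{equation} \label{either}
\max\left\{f(t-i), \log \binom{t}{i}\right\} \geq f(t) - \epsilon t.
\end{equation}
Let $k$ be the largest integer with $0 \leq k \leq t/2$ and $f(t-k) \geq f(t) - \epsilon t$, and put $s = t-k$. We claim that
\begin{equation} \label{long}
f(t) - \epsilon t \leq \log \binom{t}{k} + O(\log t).
\end{equation}
If $k+1 \leq t/2$, this follows from (\ref{either}) with $i = k+1$, the maximality of $k$ and the inequality $\binom{t}{k+1} \leq t \binom{t}{k}$. Otherwise $k = \lfloor t/2 \rfloor$. Then $f(t) - \epsilon t \leq f(s) \leq 2s \leq t+1$ and $\binom{t}{k} \geq 2^t/(t+1)$, so (\ref{long}) holds again.

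If $k \leq s/10$, then (\ref{tenth}) and (\ref{long}) give $f(t) \leq (0.49 + \epsilon)t + O(\log t)$, which is false for large $t$. Hence $t > 1.1s$. For every $u \geq s$ we have $f(t) - f(u) \leq f(t) - f(s) \leq \epsilon t$. This proves (a), and it proves (b) when $u \geq s$.

Suppose that $u < s$, and write $d = s - u$ and $\Delta = f(t) - f(u) - \epsilon t$. We bound $\Delta$ in two ways.

First, let $l = \lfloor u/10 \rfloor$. By (\ref{classical}) and (\ref{tenth}), $\binom{u+l}{l} \leq r(u)$. Lemma \ref{Strategy}, with $(l, u, s)$ in place of $(k,s,t)$ and with $p = 6/7$, therefore gives
\[r(s) \leq 2\, r(u)\, (7/6)^{s-l}\, 7^{d}.\]
Now $s - l \leq 0.9u + d + 1$, $\log (7/6) < 0.2224$ and $\log 7 < 2.8074$. By the choice of $s$,
\begin{equation} \label{first}
\Delta \leq f(s) - f(u) \leq 0.201u + 3.03d + 2.
\end{equation}

Second, (\ref{binom}) with $\theta = 6/25$ gives $\log \binom{t}{k} \leq 2.06k + 0.396s$. Combining this with (\ref{long}) and $f(u) \geq u/2$, we obtain
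\begin{equation} \label{second}
\Delta \leq -0.104u + 0.396d + 2.06k + O(\log t).
\end{equation}

Adding (\ref{first}) to twice (\ref{second}) makes the coefficient of $u$ negative, and so
\[3\Delta \leq 3.822d + 4.12k + O(\log t) \leq 4.12(t-u) + O(\log t).\]
Since $4.12/3 < 11/8$, this proves (b).
\end{proof}

It remains to add up the growth of $f$. By the lemma, almost all of it has to be paid for by good integers.

\medskip\noindent{\bf Proof of Theorem \ref{IntroMain}.}\hspace{1mm}
Let $g(T)$ be the number of good integers in $[1,T]$. If there are only finitely many bad integers, there is nothing to prove. Otherwise, let $b_0$ be the least bad integer that is at least $t_0$. Given $T \geq b_0$, let $b$ be the largest bad integer that is at most $T$.

We define bad integers $b_0 < b_1 < \dots < b_m = b$ as follows. Suppose that $b_i < b$. If some bad integer lies in $(b_i, \min\{1.1b_i, b\}]$, let $b_{i+1}$ be the largest one and call the step \emph{short}. If not, let $b_{i+1}$ be the next bad integer after $b_i$ and call the step \emph{long}. In either case, every bad integer in $(b_{i+1}, b]$ exceeds $1.1b_i$, so $b_{i+2} > 1.1b_i$ whenever $i + 2 \leq m$. Hence $m = O(\log T)$ and
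\[\sum_{i=1}^m b_i \leq 2b \sum_{j \geq 0} (1.1)^{-j} = 22b.\]

For a short step, Lemma \ref{Bad}(a) gives $f(b_{i+1}) - f(b_i) \leq \epsilon b_{i+1}$. For a long step, every integer strictly between $b_i$ and $b_{i+1}$ is good, so Lemma \ref{Bad}(b) gives
\[f(b_{i+1}) - f(b_i) \leq \frac{11}{8} \big(g(b_{i+1}) - g(b_i)\big) + \epsilon b_{i+1} + O(\log T).\]
Summing over all the steps, and recalling that $b_0$ does not depend on $T$, we get
\[\frac{b}{2} \leq f(b) \leq \frac{11}{8}\, g(b) + 22 \epsilon b + O(\log^2 T).\]
Since $\frac{8}{11}(\frac{1}{2} - 22\epsilon) > 0.351$, it follows that $g(b) \geq 0.351b - O(\log^2 T)$. All the integers in $(b,T]$ are good, so
\[g(T) = g(b) + T - b \geq 0.351\,T - O(\log^2 T),\]
which is at least $0.35\,T$ for large $T$.
\hfill$\Box$\medskip

For a result about every $t$, we need some growth of the Ramsey numbers that can be guaranteed at every $t$. The standard construction that joins two colourings by edges of one colour gives only additive growth. That is still enough to pay for a short run of the neighbourhood process.

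\medskip\noindent{\bf Proof of Theorem \ref{IntroAll}.}\hspace{1mm}
Let $N = r(t)$, $a = \lceil t/50 \rceil$ and $n = r(t-a,t) = r(t,t-a)$. Builder starts with $2^{2a-1} n$ vertices and repeats the following step $2a-1$ times. Pick a vertex of the current set, join it to all the others, and pass to a set of half the size that is joined to it in a single colour. These steps use fewer than $4^a n$ edges and leave a set $V$ of $n$ vertices.

One colour, say red, was followed at least $a$ times, so some red $K_a$ is joined to all of $V$ in red. Builder now draws the complete graph on $V$, which contains a red $K_{t-a}$ or a blue $K_t$. Thus
\begin{equation} \label{halving}
\tilde{r}(t) \leq \binom{n}{2} + 4^a n.
\end{equation}

Let $M = 4^{a+1}$, and colour each edge of $K_M$ red with probability $1/17$ and blue otherwise, independently. The expected numbers of red copies of $K_{a+1}$ and of blue copies of $K_t$ are at most
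\[\left(4^{a+1}\, 17^{-a/2}\right)^{a+1} \quad \mbox{and} \quad \left(4^{a+1} (16/17)^{(t-1)/2}\right)^{t},\]
respectively. Both tend to zero, since $\sqrt{17} > 4$ and $\frac{1}{2}\log(17/16) > 0.043 > 2/50$. So for large $t$, some colouring of $K_M$ has no red $K_{a+1}$ and no blue $K_t$.

Join this colouring by red edges to a colouring of $K_{n-1}$ with no red $K_{t-a}$ and no blue $K_t$. The result has no monochromatic $K_t$, so $N \geq n + M$. Therefore
\[\binom{N}{2} - \binom{n}{2} = \frac{(N-n)(N+n-1)}{2} \geq \frac{MN}{2} = 2 \cdot 4^a N.\]
By (\ref{halving}), $\tilde{r}(t) \leq \binom{N}{2} - 4^a N$. Finally, $4^a \geq 2^{t/25} \geq N^{0.02}$.
\hfill$\Box$\medskip

\section{Complete bipartite graphs}

Conlon's strategy for $K_{t,t}$ in \cite{C09}, which builds on \cite{C08}, has two phases. In the first, Builder cheaply obtains a set $U$ of about $t^2$ vertices with $t - O(\log t)$ common neighbours in one colour. In the second, Builder joins all of $U$ to a large set $Y$. Almost all the edges are drawn in the second phase, where each vertex of $Y$ costs about $t^2$ edges.

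We keep both phases and insert a filter between them. Before paying for a vertex of $Y$, Builder tests it against $O(\log t)$ vertices of $U$, at a constant average cost. The vertices that pass already have identical colours to these test vertices, so fewer of them are needed. Painter can respond by biasing the remaining edges against the colours favoured by the filter, but with two colours this reduces the gain only to its square root.

We use the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST54} in the following form, which is \cite[Lemma 3.1]{C09}.

\begin{lemma} \label{KST}
Suppose that a bipartite graph with parts $A$ and $B$ has density at least $\rho$, where $|A| \geq 2a^2/\rho$ and $|B| \geq 2 \rho^{-a} b$. Then some $a$ vertices of $A$ have $b$ common neighbours in $B$.
\end{lemma}

Let $\tilde{r}_q(G)$ denote the on-line Ramsey number when Painter has $q$ colours. The next theorem improves the exponent $3 - 1/q$ in \cite{C09} to $3 - 3/q$. The case $q = 2$, together with the lower bound of Erd\H{o}s and Rousseau quoted in the introduction, gives Theorem \ref{IntroBip}.

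\begin{theorem}
For every fixed $q \geq 2$,
\[\tilde{r}_q(K_{t,t}) = O\left(q^t\, t^{3-3/q} \log^{1/q} t\right).\]
\end{theorem}

\begin{proof}
Assume that $t$ is large, and allow implied constants to depend on $q$. Put
\[j = \lceil 4 \log_q t \rceil, \quad d = \lceil 2 \log_q t \rceil, \quad m = 4qt^2,\]
\[W = \left(j\, t^{q-1} q^{-d}\right)^{1/q}, \quad n = \lceil 4 q^t W \rceil.\]

Builder first draws a complete bipartite graph with parts of sizes $2qt^2$ and $2q^{t-j}(m+d)$. Since $q^j \geq t^4$, this takes $O(q^t)$ edges. Some colour, say colour $1$, has density at least $1/q$. By Lemma \ref{KST}, there are sets $P$ and $U$, with $|P| = t-j$ and $|U| = m+d$, such that all the edges between them have colour $1$. Write $U = \{u_1, \dots, u_d\} \cup U'$, where $|U'| = m$.

Next comes the filter. Let $Y_0$ be a set of $nq^d$ new vertices. For $i = 1, \dots, d$ in turn, Builder joins $u_i$ to all of $Y_{i-1}$ and chooses a set $Y_i \subset Y_{i-1}$ of $nq^{d-i}$ vertices that are all joined to $u_i$ in the same colour. This takes at most $2nq^d$ edges. Let $Y = Y_d$, so that $|Y| = n$, and let $d_c$ be the number of $u_i$ joined to $Y$ in colour $c$. Then $d_1 + \dots + d_q = d$.

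Finally, Builder draws all $mn$ edges between $U'$ and $Y$. Let $s_1 = j$ and let $s_c = t$ for $c > 1$. It suffices to find a colour $c$ and $t - d_c$ vertices of $U'$ with $s_c$ common neighbours in $Y$ in that colour. Indeed, adding the $d_c$ appropriate vertices $u_i$ then gives $t$ vertices of $U$ with $s_c$ common neighbours in $Y$ in colour $c$. For $c > 1$ this is a monochromatic $K_{t,t}$, and for $c = 1$ it becomes one when we add $P$.

The number $W$ is the geometric mean of the $q$ numbers $s_c q^{-d_c}$. Hence the real numbers $x_c$ defined by
\[e^{t x_c} = s_c\, q^{-d_c}/W\]
have sum zero. Each $s_c q^{-d_c}$ lies between $q^{-d}$ and $t$, so $x_c = O(\log t/t)$. The densities of the $q$ colours between $U'$ and $Y$ sum to $1$, and so some colour $c$ has density at least $\rho = (1+x_c)/q$.

For large $t$ we have $\rho \geq 1/(2q)$, so $|U'| \geq 2t^2/\rho$. Moreover,
\[(t-d_c) \ln(1+x_c) = t x_c + O(t x_c^2 + d|x_c|) = t x_c + o(1).\]
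Therefore
\[2 \rho^{-(t-d_c)} s_c \leq 4 q^{t-d_c} e^{-t x_c} s_c = 4q^t W \leq |Y|,\]
and Lemma \ref{KST} supplies the required vertices.

Since $t^2 \leq q^d \leq qt^2$, the total number of edges drawn is
\[O(q^t) + 2nq^d + mn = O(q^t t^2 W) = O\left(q^t\, t^{3-3/q} \log^{1/q} t\right). \]
\end{proof}

\section{Conclusion}

We have not been able to prove R\"odl's conjecture for all $t$. By Theorem \ref{IntroPower}, it would be enough to show that $r(t)/r(\lceil 10t/11 \rceil) \rightarrow \infty$. In particular, the conjecture holds, with an exponential saving, unless
\[\limsup_{t \rightarrow \infty} \frac{\log r(t)}{t} \geq 1.1 \liminf_{t \rightarrow \infty} \frac{\log r(t)}{t}.\]
A counterexample would therefore force $\frac{1}{t}\log r(t)$ to oscillate by at least ten per cent. As far as we know, however, nothing rules out infinitely many intervals of the form $[s, 1.2s]$ on which $r$ changes by only a bounded factor. Near the end of such an interval, (\ref{key}) need not give any saving. Even the following weak form of the conjecture seems to be open.

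\begin{problem}
Is there a constant $c > 0$ such that $\tilde{r}(t) \leq (1-c) \binom{r(t)}{2}$ for all sufficiently large $t$?
\end{problem}

For complete bipartite graphs, Mubayi \cite{M26} (see also Person \cite{P26}) recently showed that $O(2^t)$ vertices are enough to force a monochromatic $K_{t,t}$. It is natural to ask whether an on-line Builder can manage with nearly as few edges, that is, whether $\tilde{r}(K_{t,t}) \leq 2^t t^{o(1)}$.

\begin{thebibliography}{99}

\bibitem{B93}
J. Beck, Achievement games and the probabilistic method, in {\it Combinatorics, Paul Erd\H{o}s is Eighty}, Bolyai Soc. Math. Stud. {\bf 1} (1993), 51--78.

\bibitem{CGMS26}
M. Campos, S. Griffiths, R. Morris and J. Sahasrabudhe, An exponential improvement for diagonal Ramsey, {\it Ann. of Math.} {\bf 203} (2026), 869--932.

\bibitem{CFW26}
G. Chen, Q. Fan and C. Wang, A new upper bound for diagonal Ramsey numbers $R(n,n)$, arXiv:2612.04894.

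\bibitem{C08}
D. Conlon, A new upper bound for the bipartite Ramsey problem, {\it J. Graph Theory} {\bf 58} (2008), 351--356.

\bibitem{C09}
D. Conlon, On-line Ramsey numbers, {\it SIAM J. Discrete Math.} {\bf 23} (2009), 1954--1963; arXiv:0902.1715.

\bibitem{CFGH19}
D. Conlon, J. Fox, A. Grinshpun and X. He, Online Ramsey numbers and the subgraph query problem, in {\it Building Bridges II}, Springer (2019), 159--194.

\bibitem{E47}
P. Erd\H{o}s, Some remarks on the theory of graphs, {\it Bull. Amer. Math. Soc.} {\bf 53} (1947), 292--294.

\bibitem{EFRS78}
P. Erd\H{o}s, R.J. Faudree, C.C. Rousseau and R.H. Schelp, The size Ramsey number, {\it Period. Math. Hungar.} {\bf 9} (1978), 145--161.

\bibitem{ER93}
P. Erd\H{o}s and C.C. Rousseau, The size Ramsey number of a complete bipartite graph, {\it Discrete Math.} {\bf 113} (1993), 259--262.

\bibitem{ES35}
P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, {\it Compositio Math.} {\bf 2} (1935), 463--470.

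\bibitem{GHZ19}
D. Gonzalez, X. He and H. Zheng, An upper bound for the restricted online Ramsey number, arXiv:1812.04131.

\bibitem{GNNW24}
P. Gupta, N. Ndiaye, S. Norin and L. Wei, Optimizing the CGMS upper bound on Ramsey numbers, arXiv:2407.19026.

\bibitem{KST54}
T. K\H{o}v\'ari, V.T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, {\it Colloq. Math.} {\bf 3} (1954), 50--57.

\bibitem{KR05}
A. Kurek and A. Ruci\'nski, Two variants of the size Ramsey number, {\it Discuss. Math. Graph Theory} {\bf 25} (2005), 141--149.

\bibitem{M26}
D. Mubayi, Sharper Zarankiewicz and diagonal bipartite Ramsey bounds, arXiv:2609.32937.

\bibitem{P26}
Y. Person, Another proof that the two color bipartite Ramsey number is $O(2^t)$, arXiv:2609.40288.

\end{thebibliography}
\end{document}
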